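# The exact exponential complexity of Grundy coloring and its variants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Foucaud, Kim and Sikora computed the Grundy number and the weak Grundy number of an $n$-vertex graph in time $O^*(2.443^n)$ and $O^*(2.716^n)$, and asked for better bounds. We show that the optimal base is exactly $2$ for both problems, under a satisfiability hypothesis that lies beyond the reach of the recent refutation of the Exponential Time Hypothesis. Both numbers can be computed in time $O((2+\varepsilon)^n)$ for every $\varepsilon>0$. Conversely, a base below $2$ for either one would give a base below $2$ for the satisfiability of depth-three circuits with top fan-in $n$ and size $n^{1+o(1)}$, and of arbitrary Boolean formulas of size $o(n\log n)$. We also compute the connected Grundy number in time $O(n^{\varepsilon n})$ for every $\varepsilon>0$. A single-exponential algorithm for it would give one for sparse constraint satisfaction over domains of size $n^{1/3}$.

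## 1 Introduction

Given an ordering of the vertices of a graph $G$, the *first-fit* algorithm gives each vertex the least positive integer missing from its earlier neighbors. The colorings obtained in this way are the *Grundy colorings*. Equivalently, they are the proper colorings in which every vertex has a neighbor of each smaller color. Dropping properness gives the *weak Grundy colorings*. Running first-fit on an ordering whose prefixes all induce connected subgraphs gives the *connected Grundy colorings* [4]. The largest numbers of colors in these three kinds of colorings are denoted by $\Gamma(G)$, $\Gamma'(G)$ and $\Gamma_c(G)$. For a connected graph, $\Gamma_c(G)\le\Gamma(G)\le\Gamma'(G)$.

> **Grundy Coloring**
> **Input:** A graph $G$ on $n$ vertices and an integer $k$.
> **Question:** Is $\Gamma(G)\ge k$?

Weak Grundy Coloring and Connected Grundy Coloring ask the same question about $\Gamma'$ and $\Gamma_c$. We study the time needed to solve these problems as a function of $n$.

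**Previous results.** Bonnet, Foucaud, Kim and Sikora [5] solved Grundy Coloring in time $O^*(2.443^n)$ and Weak Grundy Coloring in time $O^*(2.716^n)$. They asked whether these bounds can be lowered, and whether Connected Grundy Coloring has any $O^*(c^n)$ algorithm. Later work has mostly concerned parameterized complexity [1, 3]. We know of no published improvement of the two bounds.

In October 2026, preprints of OpenAI [13] and Anthropic [6] refuted the Exponential Time Hypothesis (ETH), and with it the strong version SETH. They evaluate tensor networks with $L$ Boolean wires and small nodes in time $2^{O(L/\sqrt{\log L})}$; see [12, Theorem 2.2] for the resulting statement about constraint satisfaction. Subexponential algorithms followed for Hamiltonicity and set cover with small sets [12], Steiner tree [9], and several ordering problems [15]. It is natural to ask whether Grundy Coloring follows too.

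**Our results.** We identify an obstacle. The above bound beats $2^n$ only for $L=O(n\sqrt{\log n})$. We show that Grundy Coloring on $(1+\varepsilon)n$ vertices can express the satisfiability of any $n$-variable formula of size $o(n\log n)$. It can also express any conjunction of $n$ DNFs with $n^{1+o(1)}$ terms in total. The same reduction works for Weak Grundy Coloring (Theorem 7).

We match this with $O((2+\varepsilon)^n)$-time algorithms for both problems (Theorem 5). Thus the optimal base of both problems is $2$, unless exhaustive search for these satisfiability problems can be improved by an exponential factor (Corollary 8).

For Connected Grundy Coloring we replace the $n!$ enumeration by an $O(n^{\varepsilon n})$-time algorithm (Theorem 6). We also show that $O(n)$ vertices can express a cubic constraint system with $n$ variables over a domain of size $n^{1/3}$ (Theorem 9). The best bound we know for such systems is the $2^{O(n\sqrt{\log n})}$ given by [6, 13].

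The algorithms and reductions are deterministic and unconditional. The optimality of the base is conditional, on a hypothesis stated in Section 2.

**Structure of the paper.** Section 2 contains definitions and two tools, one for the algorithms and one for the reductions. The algorithms are in Section 3 and the reductions in Section 4. Section 5 lists open questions.

## 2 Preliminaries

**Graphs and sets.** We write $[k]=\{1,\dots,k\}$, and $[P]$ for the $0/1$ value of a statement $P$. Logarithms are binary, $H$ is the binary entropy function, and $O^*$ hides polynomial factors. The set of vertices with a neighbor in $X$ is $N(X)$, and $X$ *dominates* $U$ if $U\subseteq N(X)$. To *guess* an object means to try all possibilities. Instances are assumed large compared with all fixed constants.

**Satisfiability.** An *$\eta$-sparse circuit* on $n$ variables is a conjunction of at most $n$ DNF formulas with at most $n^{1+\eta}$ terms in total.

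> **Sparse Circuit Hypothesis.** There are no $\eta>0$ and $c<2$ such that the satisfiability of $\eta$-sparse circuits can be decided in time $O(c^n)$.

This is not a standard hypothesis. We introduce it because SETH is no longer available. The proof of Corollary 8 shows that it holds if, for example, formulas of size $n(\log n)^{0.99}$ have no $O(c^n)$ satisfiability algorithm with $c<2$.

**Networks.** A *network* consists of nodes, *wires* that each join two nodes, and *open legs* that each belong to one node. Every wire and open leg carries one bit. Every node has a *table*, which assigns a rational number to each setting of its wires and open legs. The *value* of the network is the product of the tables, summed over all settings of the wires. It is a function of the open legs. The value is unchanged if we merge nodes, add a wire whose bit is forced to $0$, or relay a wire through a third node.

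A *$(K,S)$-network* has $K$ nodes and at most $S/K^2$ wires between any two of them. Its *density* is twice its number of wires divided by $S$, which is at most $1$. Merging its nodes into $K'$ equal groups gives a $(K',S)$-network.

Our first tool, Proposition 3, is a qualitative form of the contraction theorem of [6, 13], and we claim no novelty for it. We need open legs and an explicit sum of products, so we give a full proof. The first step interpolates a sign on its typical range, an idea of Alman and Williams [2].

**Lemma 1.** *Let $0<\delta<1/4$ and let $\lambda$ be large. For $x,y,x',y'\in\{0,1\}^\lambda$ we can write $[x=y'][y=x']=A+B$, where*
$$A=\sum_{i=1}^{R}a_i(x,x')\,b_i(y,y'),\qquad B=\sum_{z\in\{0,1\}^\mu}c_z(x,y)\,d_z(x',y'),$$
*with $R\le2^{(H(2\delta)+4\delta)\lambda}$ and $\mu\le(2-\delta^2)\lambda$. The decomposition can be computed in time $2^{O(\lambda)}$.*

*Proof.* Regard $[x=y'][y=x']$ as a matrix with rows $(x,y)$ and columns $(x',y')$. It equals $\sigma_1\cdots\sigma_\lambda$, where $\sigma_j$ exchanges the $j$-th bits of the two strings. On these two bits, $\sigma_j$ has eigenvectors $e_{00},e_{11},e_{01}+e_{10},e_{01}-e_{10}$, with eigenvalues $1,1,1,-1$. In the product of these bases, $E=\sum_j(1-\sigma_j)/2$ is diagonal and our matrix is $(-1)^E$. A uniformly random diagonal entry of $E$ has distribution $\mathrm{Bin}(\lambda,1/4)$.

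Let $p$ be the interpolating polynomial, of degree at most $2\delta\lambda$, with $p(t)=(-1)^t$ for all integers $t$ such that $|t-\lambda/4|\le\delta\lambda$. Put $A=p(E)$. This is a linear combination of products of at most $2\delta\lambda$ distinct $\sigma_j$. A product of $r$ of them is a sum of $4^r$ terms $a(x,x')b(y,y')$, obtained by fixing the exchanged bits. This gives the bound on $R$.

By Hoeffding's inequality, $B=(-1)^E-p(E)$ has at most $2e^{-2\delta^2\lambda}4^\lambda$ nonzero diagonal entries in the product basis. This gives the bound on $\mu$. ∎

**Lemma 2.** *For all $\beta>0$ and $K_1\ge1$ there is a multiple $K$ of $2K_1$ with the following property. The value of a $(K,S)$-network is a sum of $O(2^{\beta S})$ terms, each the product of the values of two disjoint $(K_1,S/2)$-networks. Each new node inherits the open legs of $K/(2K_1)$ original nodes. If every original node has at most $q$ open legs, each term takes $2^{O((qK+S)/K_1)}$ arithmetic operations, with an absolute constant in the exponent.*

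*Proof.* Choose $\delta<1/4$ with $2\delta+H(2\delta)\le\beta$, and put $\xi=\delta^4/4$. We prove the statement for networks of density at most $\theta$, with $K\ge1/\delta$, by induction on $\lceil\theta/\xi\rceil$.

If $\theta\le\delta$, merge the nodes into $2K_1$ equal groups. Then sum explicitly over the at most $\delta S$ wires between the first $K_1$ groups and the others.

Suppose $\theta>\delta$. Let $K'$ work for density $\theta-\xi$, and let $K$ be a large multiple of $2K'$. Partition the nodes at random into $2K'$ equal groups. The number of wires between two given groups has mean at most $\frac{K}{K-1}\theta S/(2K')^2$. Its variance is $O(S^2/K)$: only $O(K^3)$ pairs of node pairs overlap, and the indicators of disjoint node pairs have covariance $O(1/K)$. By Chebyshev's inequality, some partition has at most
$$\lambda=\big\lfloor\min(1,\theta+\xi)\,S/(2K')^2\big\rfloor$$
wires between any two groups. Find it by exhaustive search, merge the groups, and pad to exactly $\lambda$ wires per pair.

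Name the resulting nodes $u_0,u_1$ for $u\in[K']$. For $u<v$, view the wires $u_0v_1$ and $u_1v_0$ as a factor $[x=y'][y=x']$, where $x,y,x',y'$ belong to $u_0,u_1,v_0,v_1$, respectively. Apply Lemma 1 to each such factor, and expand the product by choosing $A$ or $B$ for every pair $u<v$. This gives a constant number of summands, of two kinds.

*At most $\delta K'^2$ pairs chose $B$.* Sum explicitly over the index $i$ in each $A$, the four arguments of each $B$, and the wires $u_0u_1$. Since $K'^2\lambda\le S/4$, the logarithm of the number of terms is at most
$$(H(2\delta)+4\delta)\lambda K'^2/2+4\delta\lambda K'^2+\lambda K'\le\beta S.$$
In each term, nothing joins a node of index $0$ to a node of index $1$. The factors $a_i$ and $b_i$ need $\lambda$ additional wires per pair on each side. So each side is a $(K',S/2)$-network, which we merge into $K_1$ nodes.

*More than $\delta K'^2$ pairs chose $B$.* Merge $u_0$ with $u_1$ for every $u$. A pair that chose $A$ needs $4\lambda$ wires. A pair that chose $B$ needs only $2\lambda+\mu\le(4-\delta^2)\lambda$, because $z$ replaces the two crossing bundles. We obtain a $(K',S)$-network of density at most $(\theta+\xi)(1-\delta^3/2)\le\theta-\xi$, and induction applies.

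Every table computation above involves $O((qK+S)/K_1)$ bits, which gives the operation count. ∎

**Proposition 3.** *For every $\varepsilon>0$ there is $K\ge1/\varepsilon$ with the following property. Consider a network with $K$ nodes and $0/1$ tables, in which each node has at most $s/K$ wires and open legs in total. In time $O(2^{\varepsilon s})$ we can write its value as a sum of $O(2^{\varepsilon s})$ products. Each product comes with a partition of the nodes into sets of size at most $\varepsilon K$, and has one explicit table on the open legs of each set.*

*Proof.* Relay the wires between each two nodes through all $K$ nodes, as evenly as possible. Any two nodes are then joined by at most $2s/K^2+2K$ wires, so we have a $(K,3s)$-network.

Take a large constant $a$ and put $\beta=\varepsilon/(9a)$. Set $K_a=1$, obtain $K_j$ from $\beta$ and $K_{j+1}$ by Lemma 2, and let $K=K_0$. Apply that lemma recursively to depth $a$. At depth $j$, each term consists of $2^j$ networks with parameters $(K_j,3s/2^j)$. Each level therefore multiplies the number of terms by $O(2^{3\beta s})$, giving $O(2^{\varepsilon s/3})$ terms in all.

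Every final factor is a single node holding the open legs of $K/2^a$ original nodes. Since $K_j\ge2^{a-j}$, each term takes $2^{O(s/2^a)}$ operations. The recursion has constant depth and uses a constant number of interpolating polynomials. Hence all numbers have a common denominator and $s^{O(1)}$ bits. A large enough $a$ gives the claim. ∎

**Layerings and demands.** A *$k$-layering* of a graph $G_0$ is a sequence $W_1,\dots,W_k$ of disjoint vertex sets such that $W_i$ dominates $W_j$ whenever $i<j$. The sets need not cover $G_0$. The layering is *proper* if each $W_i$ is independent. A *demand* is a pair $(J,D)$ with $J\subseteq[k]$ and $D\subseteq V(G_0)$. It is *met* if $W_i\cap D\ne\emptyset$ for all $i\in J$.

Our second tool enforces demands with few additional vertices.

**Lemma 4.** *Suppose we are given a graph $G_0$, a vertex cover of size $\tau$, an integer $k\ge1$, a list of $d$ demands, and a set $T\subseteq V(G_0)$. In polynomial time we can construct an integer $k^*$ and a graph $G$, obtained by adding $O(\tau+k+d)$ vertices to $G_0$, with the following properties.*

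*(a) If a proper $k$-layering meets the demands, then $\Gamma(G)\ge k^*$. If, moreover, its sets are the classes of a connected Grundy coloring of $G_0$ and all intersect $T$, then $\Gamma_c(G)\ge k^*$.*

*(b) In any weak Grundy coloring of $G$ with at least $k^*$ colors, the colors $1,\dots,k$ induce a $k$-layering of $G_0$ that meets the demands.*

*Proof.* Add a clique $v_1,\dots,v_k$ and vertices $u_1,\dots,u_k$, where $u_i$ is adjacent to $v_1,\dots,v_{i-1}$. Call the resulting graph $G_1$, and add the $v_i$ to the vertex cover. Add the demands $(\{i\},\{u_i\})$ for $i\in[k]$, and two *special* demands $(\{1\},T\cup\{u_1\})$ and $(\emptyset,T\cup\{v_1\})$. There are now $d'=d+k+2$ demands. Put $\sigma=\tau+k+d'$ and $\rho=2\sigma+2$.

We obtain $G$ by adding a *core* of $k^*=k+d'+\rho+1$ vertices. It consists of *leaders* $\ell_1,\dots,\ell_k$, one *checker* per demand, and a set $Q$ of size $\rho+1$. The core is complete, except that the checker of $(J,D)$ is not adjacent to $\ell_i$ for $i\in J$. That checker is adjacent to all of $D$. No other edges leave the core.

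(a) Color $W_1,\dots,W_k$ in order. Then, for increasing $i$, color $\ell_i,v_i,u_i$; they all get color $i$. Every checker and every vertex of $Q$ now sees the colors $1,\dots,k$. These vertices form a clique, so coloring them next reaches $k^*$. Any remaining vertices are colored last.

For the connected statement, start with the connected ordering of $G_0$. Next color the two special checkers, which get $k+1$ and $k+2$ because of $T$. Each of $\ell_1,v_1,u_1$ now has a colored neighbor, and we continue as before.

(b) Let $\varphi$ be the coloring. A vertex of $G_1$ outside the cover has degree at most $\sigma$, hence color at most $\sigma+1$. So every vertex of $G_1$ sees at most $2\sigma+1$ distinct colors, and has color at most $\rho$. The $k+d'+1$ colors $\rho+1,\dots,k^*$ therefore occur only on the core, and one of them occurs on $Q$. A vertex of $Q$ has all its neighbors in the core, so the colors $1,\dots,\rho$ occur there too. Thus each color of $[k^*]$ occurs exactly once on the core.

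Let $c$ be the checker of $(J,D)$ and let $i\in J$. No neighbor of $\ell_i$ has color $\varphi(c)$, so $\varphi(\ell_i)<\varphi(c)$. Hence $c$ has a neighbor of color $\varphi(\ell_i)$, and every such neighbor lies in $D$.

In particular, $\varphi(u_i)=\varphi(\ell_i)$, and every checker adjacent to $u_i$ has a larger color. Since $u_i$ has only $i-1$ other neighbors, $\varphi(\ell_i)\le i$. The leaders have distinct colors, so $\varphi(\ell_i)=i$ for all $i$, and the demands are met. All checkers have colors above $k$. A vertex of $G_0$ with color at most $k$ therefore finds its smaller colors inside $G_0$. ∎

## 3 Positive results

### 3.1 Base two for Grundy Coloring and Weak Grundy Coloring

We keep the dynamic program over vertex subsets from [5]. Instead of enumerating the first color class for each subset, we perform all the transitions together as a linear map.

**Theorem 5.** *For every $\varepsilon>0$, Grundy Coloring and Weak Grundy Coloring can be solved in time $O((2+\varepsilon)^n)$.*

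*Proof.* Let $G=(V,E)$. Call $(S,U)$ *admissible* if $U\subseteq S\subseteq V$ and $X=S\setminus U$ dominates $U$. For Grundy Coloring, also require that $X$ be independent.

Let $f_j(S)$ indicate whether $G[S]$ has (weak) Grundy number at least $j$. Then $f_0=1$. Removing the first color class shows that $f_{j+1}(S)=1$ exactly when $S\ne\emptyset$ and $f_j(U)=1$ for some admissible $(S,U)$. It suffices to compute $f_{j+1}$ from $f_j$.

Fix a small $\gamma>0$ and an integer $\Delta\ge2$ with $H(1/\Delta)\le\gamma$. We first make the domination constraints sparse, using a fingerprint in the style of Kleitman and Winston [11]. For $F\subseteq V$, put
$$Y_F=V\setminus N(F),\qquad Z_F=\{v:|N(v)\cap Y_F|\le\Delta\}.$$
Every set $X$ satisfies $F\subseteq X\subseteq Z_F$ for some $F$ with $|F|\le n/\Delta$. Indeed, start with $F=\emptyset$, and add a vertex of $X\setminus Z_F$ as long as there is one. Each step removes more than $\Delta$ vertices from $Y_F$.

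Let $M_F(S,U)$ indicate that $(S,U)$ is admissible and $F\subseteq S\setminus U\subseteq Z_F$. For $S\neq\emptyset$,
$$f_{j+1}(S)=1\iff\sum_{|F|\le n/\Delta}(M_Ff_j)(S)>0.$$
The sum has at most $2^{\gamma n}$ terms.

Fix $F$. Let $K$ be given by Proposition 3 for the parameter $\gamma/(2\Delta+3)$. Give each $y\in Y_F$ the weight $\min(K,|N(y)\cap Z_F|)$, and give the other vertices weight $0$. The total weight is at most $\Delta n$. Deal the vertices cyclically into $K$ parts, in order of decreasing weight. Each part has at most $\lceil n/K\rceil$ vertices and weight at most $\Delta n/K+K$.

Make one node per part, with open legs $[v\in S]$ and $[v\in U]$ for each of its vertices $v$. For $y\in Y_F$, every other part meeting $N(y)\cap Z_F$ sends one bit to the part of $y$, saying whether it contains a neighbor of $y$ in $X=S\setminus U$. Each node checks $U\subseteq S$ and $F\subseteq X\subseteq Z_F$ on its own vertices. Given these conditions, it knows which of its vertices have a neighbor in $X$, since all vertices outside $Y_F$ do. It can therefore check domination and, if required, independence.

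The value of this network is $M_F$. Each node has at most $(2\Delta+3)n/K$ wires and open legs. By Proposition 3, $M_F$ is a sum of $O(2^{\gamma n})$ Kronecker products, whose factors are square matrices acting on the bits of at most $\gamma n$ vertices. We apply such a product to $f_j$ one factor at a time, in time $O^*(2^{n+\gamma n})$. The total time is $O^*(2^{(1+3\gamma)n})$. ∎

### 3.2 An algorithm for Connected Grundy Coloring

In the connected problem, both the colors and the order of the vertices matter. We reduce the number of time comparisons by a sampling argument of the kind used in [10, 9].

**Theorem 6.** *For every $\varepsilon>0$, Connected Grundy Coloring can be solved in time $O(n^{\varepsilon n})$.*

*Proof.* A proper coloring $\varphi$ is a connected Grundy coloring exactly when there are a root $r$ and times $t:V\to[n]$ satisfying the following *requirements*:

- for each vertex $v$ and color $c<\varphi(v)$, some neighbor $u$ of $v$ has $\varphi(u)=c$ and $t(u)<t(v)$;
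- for each $v\ne r$, some neighbor $u$ of $v$ has $t(u)<t(v)$.

Fix an optimal $(\varphi,t,r)$ and a small $\gamma>0$. Let $K$ be given by Proposition 3 for $\gamma^3$.

Sort the vertices by color and cut the list into parts $V_1,\dots,V_K$ of size at most $\lceil n/K\rceil$. Fewer than $K$ colors are *shared*, meaning that they occur in several parts. Guess $r$, the parts, the sizes of all color classes, and the classes of the shared colors. Check that these last classes are independent. The guesses determine the multiset of colors in each part, and how each $\varphi(v)$ compares with each shared color.

Assign each requirement with an unshared color to the part containing that color. Each vertex has at most $K$ other requirements. For each of them, guess a part containing a suitable $u$ and assign the requirement there. So far there are $2^{O(n)}$ guesses.

For each requirement of $v$ assigned to $V_i$, take the earliest time of a neighbor in $V_i$ with the required color, if a color is specified. This time is $\infty$ if there is no such neighbor. Let $\tau_i(v)$ be the maximum of these times, or $0$ if no requirement of $v$ is assigned to $V_i$. Given the guesses, $\tau_i$ depends only on the restriction of $(\varphi,t)$ to $V_i$. It remains to enforce
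$$t(v)>\tau_i(v)\qquad\text{for all }v\text{ and }i.\tag{1}$$

For $I\subseteq[K]$, put $\theta(v)=\max_{i\in I}\tau_i(v)$, with $\max\emptyset=0$, and $J(v)=\{i:\tau_i(v)>\theta(v)\}$. Place each index in $I$ independently with probability $\gamma$. If the indices are listed by decreasing $\tau_i(v)$, all of $J(v)$ precedes the first sampled index. Hence $\mathbb E|J(v)|\le1/\gamma$. By Markov's inequality, some $I$ has $|I|\le3\gamma K$ and $\sum_v|J(v)|\le3n/\gamma$.

Put $L=n/(\gamma^2K)$. Add to $I$ every index $i$ that lies in more than $L$ sets $J(v)$, and every index $i$ with $\sum_{v\in V_i}|J(v)|>L$. Now $|I|\le9\gamma K$, and the sets $J(v)$ have only shrunk. Guess $I$, the sets $J(v)$, and $(\varphi,t)$ on the parts indexed by $I$. There are $n^{O(\gamma n)}$ possibilities, and each determines $\theta$.

Make one node per part. For $i\notin I$ and $v\in V_i$, node $i$ sends $t(v)$ to the nodes in $J(v)$. The table of node $i$ is $1$ if some $(\varphi,t)$ on $V_i$ is proper, agrees with the guesses and the wires, and satisfies:

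- $t(v)>\theta(v)$ for $v\in V_i$;
- $\tau_i(v)\le\theta(v)$ whenever $i\notin J(v)$;
- $\tau_i(v)<t(v)$ whenever $i\in J(v)$.

These conditions imply (1), and the optimal solution satisfies them for the right guesses. So $\Gamma_c(G)$ is the largest number of colors among the guesses whose network has nonzero value.

Each node has at most $s/K$ wires, where $s=2n\lceil\log n\rceil/\gamma^2$. Since $K\ge\gamma^{-3}$, the tables can be computed in time $n^{O(\gamma n)}$. Proposition 3 evaluates the network in time $O^*(2^{\gamma^3s})=n^{O(\gamma n)}$. Taking $\gamma$ small enough completes the proof. ∎

## 4 Negative results

### 4.1 A matching lower bound for Grundy Coloring and Weak Grundy Coloring

The reduction spends one vertex per variable and only $\varepsilon n$ vertices on everything else. Its main idea is that a color class with two vertices excludes their common non-neighbors from all higher colors. Choosing the second vertex from a shared pool lets a single class select one of polynomially many sets.

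**Theorem 7.** *For every $\varepsilon>0$ there is $\eta>0$ with the following property. Given an $\eta$-sparse circuit $\Phi$ on $n$ variables, we can list in time $O(2^{\varepsilon n})$ pairs $(G,k^*)$ with $|V(G)|\le(1+\varepsilon)n$, such that:*

- *if $\Phi$ is satisfiable, then $\Gamma(G)\ge k^*$ for some pair;*
- *if $\Phi$ is unsatisfiable, then $\Gamma'(G)<k^*$ for every pair.*

*Proof.* Choose a large integer $b$ in terms of $\varepsilon$, and then a small $\eta$ in terms of $b$ and $\varepsilon$.

*Step 1: simplifying the circuit.* We shorten the terms in the spirit of Schuler's width reduction [14]. Put $w=\lceil\sqrt\eta\log n\rceil$. Suppose $\Phi$ has a satisfying assignment, and fix one true term in each DNF. Select the fixed terms of the DNFs having more than $n^{2\eta}$ terms; there are at most $n^{1-\eta}$ of these. Then, while some fixed term has more than $w$ variables outside the selected terms, select it too. At most $2n/w$ terms are selected. We guess them among at most $(ewn^\eta)^{2n/w}\le2^{3\sqrt\eta\,n}$ possibilities.

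Substitute the values that make the guessed terms true, simplify, and delete all terms that still have more than $w$ literals. Discard the guess if it is inconsistent, or if a DNF with more than $n^{2\eta}$ terms remains. At most $wn^{1-\eta}$ variables now occur in more than $n^{2\eta}$ DNFs. Guess and substitute their values too. We keep all substituted variables as dummies.

The circuit $\Phi$ is satisfiable exactly when one of the resulting circuits is. In each of them, a DNF has at most $n^{2\eta}$ terms, a term has at most $w$ literals, and a variable occurs in at most $n^{2\eta}$ DNFs.

*Step 2: removing negations.* As in [7], we use blocks of prescribed Hamming weight. After adding fewer than $b$ dummies, split the variables into $r=n/b$ blocks $B_1,\dots,B_r$ of size $b$. Guess the number $h_j$ of true variables in each $B_j$, and put $h=\sum_jh_j$.

Split the DNFs into $r$ groups of at most $b$. An *option* for a group is obtained as follows. Choose one term from each of its DNFs. Then assign all the blocks touched by these terms, so that the terms are true and each assigned block $B_j$ has weight $h_j$. Let $\mathcal F_i$ consist of the sets of true variables of the options of group $i$. For each $j\in[r]$, let $\mathcal F_{r+j}$ consist of all $h_j$-subsets of $B_j$. This gives $m=2r$ families. Discard the guess if one of them is empty.

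The circuit has a satisfying assignment with the guessed weights if and only if
$$\text{there are }F_i\in\mathcal F_i\ (i\in[m])\text{ with }\Big|\bigcup_iF_i\Big|\le h.\tag{2}$$
For one direction, restrict the satisfying assignment. For the other, the last $r$ families force the union to have exactly $h_j$ elements in each $B_j$. It then agrees with every chosen option on all blocks assigned by that option. Setting exactly its elements to true therefore satisfies every DNF.

Let $U_i$ be the union of the sets in $\mathcal F_i$. We have $|\mathcal F_i|\le n^{2b\eta}2^{b^2w}$ and $|U_i|\le b^2wn^{2\eta}$, and each variable lies in at most $bn^{2\eta}+1$ sets $U_i$. For small $\eta$, all three bounds are at most $L=\lfloor n^{1/4}\rfloor$. Repeating sets if necessary, write $\mathcal F_i=(F_{i,1},\dots,F_{i,L})$.

*Step 3: the graph.* By greedy coloring, find $g:[m]\to[L^2]$ such that distinct indices with the same value of $g$ have disjoint sets $U_i$. The *type* of $F_{i,j}$ is $(g(i),j)$. There are at most $n^{3/4}$ types. We guess how many sets of each type are used in (2), with total $m$, among $2^{o(n)}$ possibilities. Multiplicities are guessed in a similar way in [8].

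The graph $G_0$ has the following vertices and edges, and no others.

- The $n$ variables form an independent set.
- The vertices $a_1,\dots,a_m,s_1,\dots,s_r$ form a clique. Vertex $a_i$ is adjacent to all variables outside $U_i$, and $s_j$ to all variables outside $B_j$.
- A *pool* of $m$ vertices forms a clique, with the guessed number of vertices of each type. A pool vertex of type $(c,j)$ is adjacent to all variables outside $\bigcup_{i:\,g(i)=c}F_{i,j}$.

By the choice of $g$, if a pool vertex $p$ has type $(g(i),j)$, then
$$\text{the variables adjacent to neither }a_i\text{ nor }p\text{ are exactly those of }F_{i,j}.\tag{3}$$

Put $k=m+r$, and number the positions in each block from $1$ to $b$. We make the following demands.

1. For $i\in[m]$, the set $W_i$ contains $a_i$ and a pool vertex whose type begins with $g(i)$.
2. For $j\in[r]$, the set $W_{m+j}$ contains $s_j$.
3. For each $Z\subseteq[b]$, every $W_{m+j}$ with $h_j<|Z|$ contains a variable whose position is in $Z$.

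The third item is a single demand for each $Z$, so there are $5r+2^b$ demands. The $5r$ vertices that are not variables form a vertex cover. Lemma 4, with $T=\emptyset$, gives a pair $(G,k^*)$ with $n+O(n/b+2^b)$ vertices. The total number of guesses is at most $2^{3\sqrt\eta\,n+o(n)}(b+1)^{n/b}$. Both bounds are as required, by the choice of $b$ and $\eta$.

*Completeness.* Suppose (2) holds and the multiplicities were guessed correctly. Let $R=\bigcup_iF_i$. Give each $i\in[m]$ its own pool vertex $p_i$ with the type of $F_i$, and set
$$W_i=\{a_i,p_i\},\qquad W_{m+j}=\{s_j\}\cup(B_j\setminus R).$$
These sets are independent. The two cliques provide all the domination needed by the vertices $a_i$, $s_j$ and $p_i$. A variable in $B_j\setminus R$ has a neighbor in each $W_i$ with $i\le m$, by (3). It is also adjacent to $s_{j'}$ for all $j'<j$. So the sets form a proper layering. The first two kinds of demands are clearly met, and the third is met because $|B_j\setminus R|=b-h_j$. By Lemma 4(a), $\Gamma(G)\ge k^*$.

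*Soundness.* Suppose $\Gamma'(G)\ge k^*$, and take the layering given by Lemma 4(b). The pool has only $m$ vertices. So, for $i\le m$, the set $W_i$ consists of $a_i$, exactly one pool vertex, and possibly some variables. Let $(g(i),j)$ be the type of that pool vertex, and put $F_i=F_{i,j}$.

The variables are pairwise nonadjacent. By (3), no variable of $F_i$ lies in any $W_{m+j}$. On the other hand, the third kind of demand shows that at most $h_j$ positions are missing from $W_{m+j}$, so this set contains at least $b-h_j$ variables. Hence at least $n-h$ variables lie outside $\bigcup_iF_i$. Thus (2) holds and $\Phi$ is satisfiable. ∎

**Corollary 8.** *Suppose Grundy Coloring or Weak Grundy Coloring can be solved in time $O(c^n)$, and let $c'>c\ge1$. Then satisfiability on $n$ variables can be decided in time $O(c'^n)$ for:*

1. *$\eta$-sparse circuits, for some $\eta>0$;*
2. *systems of $O(n)$ arbitrary Boolean constraints, each on $o(\log n)$ variables;*
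3. *formulas of any depth over the full binary basis with $o(n\log n)$ leaves.*

*In particular, under the Sparse Circuit Hypothesis, the infimum of the bases $c$ attainable for either coloring problem is exactly $2$.*

*Proof.* Since $\Gamma\le\Gamma'$, Theorem 7 applies to both problems. It gives time $O(2^{\varepsilon n}c^{(1+\varepsilon)n})$, which proves the first item. For the second, combine the constraints into at most $n$ groups of constant size, and write each group as a DNF with $n^{o(1)}$ terms.

For the third, let the formula have $L$ leaves. Choose $q=o(\log n)$ with $q\ge2$ and $L/q=o(n)$. Cut the formula tree into $O(1+L/q)$ pieces with at most $q$ inputs each, and introduce a variable for the output of each piece. This gives a system as in the second item, on $n+o(n)$ variables.

The final statement follows from the first item and Theorem 5. ∎

### 4.2 A lower bound for Connected Grundy Coloring

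A *cubic constraint system* has $n$ variables over a domain $[D]$. Each constraint is an arbitrary relation on two variables, and each variable occurs in exactly three constraints. We use the order in which vertices are colored to compare values of $\Theta(\log n)$ bits, with a constant number of vertices per comparison.

**Theorem 9.** *The satisfiability of a cubic constraint system with $D\le n^{1/3}$ reduces, in time $2^{o(n)}$, to a disjunction of instances of Connected Grundy Coloring on $O(n)$ vertices. Hence an $O^*(c^n)$ algorithm for Connected Grundy Coloring, for any constant $c$, would solve these systems in time $2^{O(n)}$.*

*Proof.* Let $m=3n/2$. Guess the number $n_j$ of variables with value $j$, for each $j\in[D]$. Also guess the multiset of value pairs $(\alpha_{i,1},\alpha_{i,2})$, $i\in[m]$, taken by the constraints. There are $2^{o(n)}$ guesses. Keep those with
$$\sum_i(\alpha_{i,1}+\alpha_{i,2})=3\sum_jj\,n_j.\tag{4}$$

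The graph $G_0$ has the following vertices: $o_1$ and $o_2$; $p_x$ and $w_x$ for each variable $x$; $b_e,q_{e,1},q_{e,2}$ for each constraint $e$; $a_i$ for $i\in[m]$; and $z_{j,r}$ for $j\in[D]$ and $r\in[2]$. Its edges are as follows.

- The vertices $o_1,o_2$ are adjacent to each other and to all $a$-, $b$-, $p$- and $z$-vertices. Vertex $o_2$ is also adjacent to all $q$-vertices.
- The $a$-vertices form a clique, as do the $b$-vertices. The $p$- and $z$-vertices together form a clique. Every $p_x$ is adjacent to every $a_i$.
- Vertex $b_e$ is adjacent to $q_{e',r}$ for $e'\ne e$, and to $a_i$ if $(\alpha_{i,1},\alpha_{i,2})$ violates $e$.
- Vertex $w_x$ is adjacent to $p_x$, and to $q_{e,r}$ if $x$ is the $r$-th variable of $e$.
- Vertex $z_{j,r}$ is adjacent to $q_{e,r}$ for every $e$, and to $a_i$ if $\alpha_{i,r}\ne j$.

We use $k=2+m+n+2D$ colors. After colors $1$ and $2$ come $m$ *constraint colors*. Then, for $j=1,\dots,D$, come $n_j$ *variable colors of value $j$*, followed by two colors reserved for $z_{j,1}$ and $z_{j,2}$. We demand that:

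- $o_1$ and every $w_x$ have color $1$, and $o_2$ has color $2$;
- $a_i$ has the $i$-th constraint color, and each $z_{j,r}$ has its reserved color;
- each constraint color occurs on some $b_e$, on some $q_{e,1}$, and on some $q_{e,2}$;
- each variable color occurs on some $p_x$.

Apply Lemma 4 with $V(G_0)$ as the vertex cover, and with $T$ consisting of all vertices other than the $w_x$. The resulting graph $G$ has $O(n)$ vertices.

Suppose the system has a solution and the guess matches it. Match each constraint to an index $i$ carrying its value pair. Color $o_1,o_2,a_1,\dots,a_m$, and then the $b_e$ in the order of their indices. Each $b_e$ gets the color of its $a_i$. Then, for $j=1,\dots,D$, proceed as follows.

- For each variable $x$ of value $j$, color $p_x$, then $w_x$, then the three $q$-neighbors of $w_x$. Vertex $p_x$ gets the next variable color, $w_x$ gets color $1$, and $q_{e,r}$ gets the color of $b_e$.
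- Color $z_{j,1}$ and $z_{j,2}$. Vertex $z_{j,r}$ sees the $i$-th constraint color on $a_i$ if $\alpha_{i,r}\ne j$, and on an already colored $q_{e,r}$ otherwise. So it gets its reserved color.

This ordering is connected and meets the demands, so $\Gamma_c(G)\ge k^*$ by Lemma 4(a).

Conversely, take a connected Grundy coloring of $G$ with at least $k^*$ colors. By Lemma 4(b) the demands are met. Counting shows that each constraint color occurs on exactly one vertex of each demanded kind, and that the $p_x$ receive the variable colors bijectively. Let $\operatorname{val}(x)$ be the value of the color of $p_x$. By properness, $b_e,q_{e,1},q_{e,2}$ share the color of some $a_i$, and $(\alpha_{i,1},\alpha_{i,2})$ satisfies $e$.

Let $x$ be the $r$-th variable of $e$, and put $j=\alpha_{i,r}$. We claim that $\operatorname{val}(x)\le j$. The vertex $w_x$ is not first in the ordering, because it has no neighbor of color $2$. So it has an earlier neighbor. Its three $q$-neighbors come later, since $w_x$ is their only neighbor of color $1$. By the proof of Lemma 4, the same holds for its checker. Hence $p_x$ precedes $w_x$, which precedes $q_{e,r}$.

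Next, $q_{e,r}$ is the only neighbor of $z_{j,r}$ with the $i$-th constraint color, so it precedes $z_{j,r}$. If $\operatorname{val}(x)>j$, then $p_x$ needs an earlier neighbor with the color of $z_{j,r}$. Its only neighbor of that color is $z_{j,r}$ itself, which comes later. This proves the claim.

Sum the inequalities $\operatorname{val}(x)\le\alpha_{i,r}$ over all occurrences of variables in constraints. By (4), they are all equalities. Thus $\operatorname{val}$ satisfies every constraint. ∎

## 5 Concluding remarks and questions

The optimality of the base $2$ rests on the Sparse Circuit Hypothesis, which we can neither refute nor derive from the hardness of general CNF satisfiability. Can Theorem 7 be extended to CNF formulas with $n^{1+\eta}$ clauses?

Our bounds say nothing about lower-order terms in the exponent. We do not know whether either problem can be solved in time $O^*(2^n)$, or in time $O((2+\varepsilon)^n)$ and polynomial space.

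For Connected Grundy Coloring, the question of [5] remains open, and Theorem 9 gives evidence for a negative answer. Is the converse of that theorem true? That is, would a $2^{O(n)}$ algorithm for cubic constraint systems over polynomial domains give one for the connected Grundy number?
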